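\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fm}{{\mathfrak m}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The multiplicity bound for modules]{A short proof of the multiplicity bound for graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
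Migliore, Nagel, and R\"omer bounded the multiplicity of a graded torsion module of
codimension at most two by means of the shifts in its minimal free resolution, and
determined when the bound is attained. In higher codimension the result is known through
Boij-S\"oderberg theory. We give a short proof, including the case of equality, that
works in every codimension and over every field. One exact sequence lowers the
codimension by one, and so reduces the theorem to the fact that the rank of a module is
at most its number of generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field and $R = k[x_1,\dots,x_n]$ is graded by total degree, with
homogeneous maximal ideal $\fm$. A finitely generated graded $R$-module $N \neq 0$ has a
multiplicity $e(N)$, a codimension $c = n - \dim N$, and a minimal free resolution
\[
\FF: \quad 0 \to F_s \to \dots \to F_1 \to F_0,
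\qquad F_i = \bigoplus_{j \in \Z} R(-j)^{\beta_{i,j}}.
\]
We write $m_i$ and $M_i$ for the smallest and the largest degree of a basis element of
$F_i$, and $b_0 = \sum_j \beta_{0,j}$ for the minimal number of generators of $N$. The
resolution is called {\em pure} when each $F_i$ is generated in a single degree.

The subject of this note is the following module version of the upper bound in the
Multiplicity conjecture of Herzog, Huneke, and Srinivasan \cite{HS}.

\begin{theorem} \label{thm-main}
Every finitely generated graded torsion $R$-module $N \neq 0$ of codimension $c$ satisfies
\[
e(N) \leq \frac{b_0}{c!} \prod_{i=1}^c (M_i - m_0).
\]
The two sides agree exactly when $N$ is Cohen-Macaulay and its resolution is pure.
\end{theorem}

Migliore, Nagel, and R\"omer proposed this bound and proved it for $c \leq 2$
(\cite{MNR}, Conjecture 1.2 and Theorem 5.1; we always refer to the arXiv version of May
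2005). There it is printed without the factor $b_0$, and in that form it is false:
$(R/(x_1,x_2))^{2}$ has multiplicity $2$, while $\frac12 (M_1 - m_0)(M_2 - m_0) = 1$. The
factor is dropped in the proof of their Theorem 4.2, in a summation over the $b_0$
generators of $N$. Restoring it gives the statement above. Nothing changes for cyclic
modules, and the case of equality shows that no smaller factor is possible.

Two approaches to Theorem \ref{thm-main} are in the literature. The one in \cite{MNR},
for $c \leq 2$, cuts $N$ down to finite length by generic linear forms and controls $M_2$
during this process by an argument from \cite{R}. It then truncates the relations to make
the resolution quasi-pure, and finishes with the Vandermonde computation of \cite{HS}. The
other, valid for all $c$, writes the Betti table of $N$ as a positive combination of pure
tables. This decomposition was conjectured by Boij and S\"oderberg \cite{BS1}, proved for
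Cohen-Macaulay modules by Eisenbud and Schreyer \cite{ES}, and extended to all modules in
\cite{BS2}. It rests on a description of the facets of the fan of pure tables, on
supernatural vector bundles, and on a positivity theorem, which Eisenbud and Erman
\cite{EE} recast as a pairing of derived categories. The bound is deduced in \cite{BS2}
for modules generated in one degree, and the general case follows from the same
decomposition.

Thus the theorem is known, and our contribution is its proof, which needs none of the
tools just listed. In Section \ref{sec-lower} we substitute $x = u + tv$ in $\FF$ and
obtain a module $N'$ with
\[
\codim N' = c-1 \quad \text{and} \quad e(N') = c \cdot e(N).
\]
Its Betti numbers are read off from one long exact sequence of Tor. In Section
\ref{sec-bound} the bound and the case of equality follow together by induction on $c$.
Apart from this construction we use only textbook facts on graded resolutions and Hilbert
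series, for which see \cite{BH}.

The construction has close relatives. In geometric language it is a direct image along
$\PP^1$. Eisenbud and Schreyer use direct images along projective spaces to remove terms
from a complex when they build pure resolutions (\cite{ES}, Proposition 5.3). That
technique goes back to Kempf and Lascoux and is explained in \cite{BEK}, Section 3.
Finding the Betti numbers of a direct image by reducing a \v{C}ech complex modulo the
maximal ideal is the method of \cite{EE}, Section 2, and differentiating the numerator of
the Hilbert series is familiar from \cite{HK} and \cite{HS}. What appears to be new is
that one such step, applied to an arbitrary resolution after a flat substitution, gives a
direct induction for the multiplicity bound.

In Section \ref{sec-curves} we add a short derivation of the bounds of \cite{MNR} for
one-dimensional subschemes of $\PP^3$. It plays no role in the proof of Theorem
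\ref{thm-main}.


\section{Lowering the codimension} \label{sec-lower}

The module $N'$ lives over a polynomial ring with twice as many variables. Let
$u = (u_1,\dots,u_n)$ and $v = (v_1,\dots,v_n)$ be variables of degree one, and put
$S = k[u,v]$.

\begin{proposition} \label{prop-step}
Let $N \neq 0$ be a finitely generated graded $R$-module, and let $a \geq M_0$ be an
integer. Then there is a finitely generated graded $S$-module $N'$ whose Betti numbers,
for all $i \geq 0$, are
\begin{equation} \label{eq-betti}
\beta'_{i,j} =
\begin{cases}
(a-j) \, \beta_{i,j}   & \text{if } j \leq a, \\
(j-a) \, \beta_{i+1,j} & \text{if } j \geq a.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Choose homogeneous bases of the modules $F_i$. On a basis element $g$ the differential of
$\FF$ has the form $\partial g = \sum_h f_{gh}(x) \, h$, where each $f_{gh}$ is zero or a
form of positive degree $\deg g - \deg h$.

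Let $t$ be a variable of degree zero, and set $\WW = \FF \otimes_R S[t,t^{-1}]$, where
$x \mapsto u + tv$. This is a complex of graded free $S$-modules with basis elements
$t^p g$, $p \in \Z$. Consider the $S$-spans
\[
\WW^+ = \langle t^p g : p \geq 0 \rangle
\quad \text{and} \quad
\WW^- = \langle t^p g : p < a - \deg g \rangle .
\]
The first is the subcomplex $\FF \otimes_R S[t]$. The second is free over $S[t^{-1}]$ on
the elements $\tilde g = t^{a-1-\deg g} g$, and the homogeneity of the $f_{gh}$ gives
\[
\partial \tilde g = \sum_h f_{gh}(t^{-1} u + v) \, \tilde h .
\]
So $\WW^-$ is also a subcomplex, isomorphic to $\FF \otimes_R S[t^{-1}]$, where now
$x \mapsto t^{-1}u + v$.

All three base changes are flat, because
\[
S[t] = k[u+tv][v,t] \quad \text{and} \quad S[t^{-1}] = k[t^{-1}u+v][u,t^{-1}]
\]
are polynomial rings over the respective copies of $R$, and $S[t,t^{-1}]$ is a
localization of $S[t]$. Hence $\WW^+$, $\WW^-$, and $\WW$ are graded free resolutions over
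$S$, of infinite rank, of their zeroth homology modules. Their differentials vanish modulo
$(u,v)$.

Let $\sigma: \WW^+ \oplus \WW^- \to \WW$ be the sum of the two inclusions. If
$\deg g = j$, then $t^p g$ lies
\begin{equation} \label{eq-count}
\begin{array}{ll}
\text{in both $\WW^+$ and $\WW^-$} & \text{if and only if } \ 0 \leq p < a-j, \\[2pt]
\text{in neither of them} & \text{if and only if } \ a-j \leq p < 0.
\end{array}
\end{equation}
Since $a \geq M_0$, the second case does not occur for $g \in F_0$. Thus $\sigma_0$ is
surjective, and we define $N'$ by the exact sequence
\begin{equation} \label{eq-def}
0 \to N' \to H_0(\WW^+) \oplus H_0(\WW^-) \to H_0(\WW) \to 0 .
\end{equation}
The surjection here is lifted by $\sigma$, so the map it induces on $\Tor_i^S(-,k)$ is
$\bar\sigma_i = \sigma_i \otimes_S k$. The long exact sequence of Tor therefore breaks
into the pieces
\[
0 \to \coker \bar\sigma_{i+1} \to \Tor_i^S(N',k) \to \ker \bar\sigma_i \to 0 .
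\]
The first line of (\ref{eq-count}), for $g \in F_i$, counts a basis of the kernel. The
second line, for $g \in F_{i+1}$, counts a basis of the cokernel. This gives
(\ref{eq-betti}). Finally, $N'$ vanishes in degrees below $m_0$ and $N' \otimes_S k$ has
finite dimension, so $N'$ is finitely generated by the graded Nakayama lemma.
\end{proof}

The Betti numbers determine the codimension and the multiplicity of $N'$.

\begin{corollary} \label{cor-step}
If $N$ has codimension $c \geq 1$, then $N'$ is a nonzero module of codimension $c-1$,
and $e(N') = c \cdot e(N)$.
\end{corollary}

\begin{proof}
In any number of variables, the codimension and the multiplicity are read off from the
numerator of the Hilbert series:
\[
P_N(z) := \sum_{i,j} (-1)^i \beta_{i,j} z^j = (1-z)^c \, Q(z),
\]
where $Q$ is a Laurent polynomial with $Q(1) = e(N) > 0$. As $\beta_{0,j} = 0$ for
$j > a$, formula (\ref{eq-betti}) yields
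\[
P_{N'}(z) = \sum_{i,j} (-1)^i (a-j) \beta_{i,j} z^j
= \Bigl( a - z \frac{d}{dz} \Bigr) P_N(z).
\]
By the product rule this is $c z (1-z)^{c-1} Q(z)$ plus a multiple of $(1-z)^c$. So
$P_{N'}(z)/(1-z)^{c-1}$ is a Laurent polynomial with value $c \cdot e(N)$ at $z = 1$.
\end{proof}

\begin{remark}
The complexes $\WW^+$ and $\WW^-$ resolve the restrictions of one sheaf on $\PP^1_S$ to
the two standard charts, and (\ref{eq-def}) says that $N'$ is the module of global
sections of this sheaf. The drop in codimension reflects the classical fact that meeting
a projective variety of codimension $c$ imposes $c-1$ conditions on the line through $u$
and $v$.
\end{remark}


\section{Modules of arbitrary codimension} \label{sec-bound}

We will apply Proposition \ref{prop-step} with $a = M_1$. The following well-known
observation shows that this is allowed.

\begin{lemma} \label{lem-shifts}
If $N$ has codimension $c$, then $F_0,\dots,F_c$ are nonzero and
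$M_0 < M_1 < \dots < M_c$.
\end{lemma}

\begin{proof}
Since grade and codimension agree over $R$, the first nonzero module $\Ext^i_R(N,R)$
occurs for $i = c$. In particular $F_0,\dots,F_c \neq 0$. Suppose that $M_i \geq M_{i+1}$
for some $i < c$, and take a basis element of degree $-M_i$ in $F_i^* = \Hom_R(F_i,R)$. It
is a cocycle of $\FF^*$, because $\fm F_{i+1}^*$ is zero in that degree. It is not a
coboundary, because it does not lie in $\fm F_i^*$. This contradicts
$\Ext^i_R(N,R) = 0$.
\end{proof}

The induction is simplest if each generator of $N$ is counted with its own degree, since
then neither side of the inequality changes when $N$ is replaced by $N'$.

\begin{theorem} \label{thm-refined}
Let $N \neq 0$ be a finitely generated graded $R$-module of codimension $c \geq 0$. Then
\begin{equation} \label{eq-refined}
c! \, e(N) \leq \sum_j \beta_{0,j} \prod_{i=1}^c (M_i - j),
\end{equation}
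and equality is equivalent to the condition
\begin{equation} \label{eq-sharp}
F_i = 0 \ \text{ for } i > c \quad \text{and} \quad m_i = M_i \ \text{ for } 1 \leq i \leq c .
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $c$, for all polynomial rings at once. If $c = 0$, then
(\ref{eq-refined}) reads $\rank N \leq b_0$. The difference of the two sides is the rank
of the torsion-free module $\ker (F_0 \to N)$, and this rank is zero exactly when
$F_1 = 0$.

Let $c \geq 1$. Construct $N'$ with $a = M_1$, and mark its invariants with a prime. By
(\ref{eq-betti}) and Lemma \ref{lem-shifts},
\[
\beta'_{0,j} = (M_1 - j) \, \beta_{0,j} \ \text{ for all } j,
\qquad
M'_i = M_{i+1} \ \text{ for } 1 \leq i \leq c-1 .
\]
By Corollary \ref{cor-step}, $N'$ has codimension $c-1$ and
$(c-1)! \, e(N') = c! \, e(N)$. Hence each side of (\ref{eq-refined}) has the same value
for $N'$ as for $N$, and the inequality follows by induction.

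It remains to see that $N$ satisfies (\ref{eq-sharp}) if and only if $N'$ does, with
$c-1$ in place of $c$. If $m_1 < M_1$, then the condition fails for $N$. It fails for $N'$
as well: $F_1'$ has a basis element of degree $m_1$, whereas the condition requires $F'_1$
to be zero if $c = 1$, and to be generated in degree $M_2 > m_1$ if $c \geq 2$. If
$m_1 = M_1 = a$, then by minimality all basis elements of $F_2, F_3, \dots$ have degree
greater than $a$. Now (\ref{eq-betti}) shows, for every $i \geq 1$, that $F'_i$ and
$F_{i+1}$ have basis elements in exactly the same degrees. So the two conditions are
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A torsion module has $c \geq 1$. If $\beta_{0,j} \neq 0$, then $m_0 \leq j < M_i$ for
$1 \leq i \leq c$ by Lemma \ref{lem-shifts}. Hence the right-hand side of
(\ref{eq-refined}) is at most $b_0 \prod_{i=1}^c (M_i - m_0)$, with equality exactly when
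$m_0 = M_0$. This proves the bound, and shows that it is attained if and only if $\FF$ is
pure and has length $c$. By the Auslander-Buchsbaum formula, $\FF$ has length $c$ if and
only if $N$ is Cohen-Macaulay.
\end{proof}

\begin{example}
Let $N$ be the coordinate ring of two skew lines in $\PP^3$, so that $c = 2$ and
$e(N) = 2$. The induction passes through the following resolutions, where $S'$ is the
polynomial ring of the second step:
\[
\begin{array}{ll}
N:   & 0 \to R(-4) \to R(-3)^4 \to R(-2)^4 \to R, \\[2pt]
N':  & 0 \to S(-4)^2 \to S(-3)^4 \to S^2, \\[2pt]
N'': & 0 \to S'(-4)^2 \to (S')^6 .
\end{array}
\]
The last module has rank $2! \, e(N) = 4$ and has $M_1 M_2 = 6$ generators. The bound is
strict because this module is not free.
\end{example}


\section{Bounds for curves in $\PP^3$} \label{sec-curves}

In this section $k$ is infinite, $n = 4$, and $C \subset \PP^3$ is a subscheme of
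dimension one with saturated ideal $I_C$. The symbols $\FF$, $m_i$, and $M_i$ refer to
$B = R/I_C$. For general linear forms $L_1, L_2$, put $A = (L_1,L_2)$, and let $K_A$
consist of the elements of the Hartshorne-Rao module $H^1_{\fm}(B)$ that are killed by
$A$. The next result is Theorem 2.1 of \cite{MNR}. As in that paper, we restrict to the
line defined by $A$ and use a Koszul relation to estimate $m_2$. We do not need a
resolution of $K_A$.

\begin{theorem} \label{thm-curves}
With this notation,
\[
\frac14 \, m_1 m_2 \leq \deg C + \dim_k K_A \leq \frac12 \, M_1 M_2 .
\]
\end{theorem}

\begin{proof}
Let $T = R/A$, a polynomial ring in two variables, and let $J \subset T$ be the image of
$I_C$. The form $L_1$ is a nonzerodivisor on $B$, so the Hilbert function of
$\bar B = B/L_1 B$ is eventually $\deg C$. Multiplication by $L_2$ on $\bar B$ has
cokernel $T/J$, and both its kernel and its cokernel have finite length. The long exact
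sequence of local cohomology identifies $H^0_{\fm}(\bar B)$, up to a shift, with the
kernel of $L_1$ on $H^1_{\fm}(B)$. So the kernel of $L_2$ on $\bar B$ is a shift of $K_A$.
Summing the first differences of the Hilbert function of $\bar B$ gives
\[
\deg C + \dim_k K_A = \dim_k T/J = e(T/J).
\]

For the upper bound, consider the exact sequence
\[
0 \to Z \to F_1 \otimes_R T \to T \to T/J \to 0 .
\]
The module $Z$ is free because $\dim T = 2$. The cokernel of $F_2 \otimes_R T \to Z$ is
$\Tor_1^R(B,T)$, which is killed by $I_C + A$ and so has finite length. A summand $T(-j)$
of $Z$ with $j > M_2$ would receive the zero map from $F_2 \otimes_R T$, and would thus be
a quotient of this cokernel. Hence there is no such summand. The two maximal shifts of
$T/J$ are therefore at most $M_1$ and $M_2$, and Theorem \ref{thm-main} applies.

For the lower bound, take $0 \neq f \in I_C$ of degree $m_1$ and a form
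$g \in I_C \setminus (f)$ of least possible degree $d \geq m_1$. They are part of a
minimal generating set of $I_C$, and their Koszul relation shows that
$m_2 \leq m_1 + d \leq 2d$. In degrees below $d$, the ideal $J$ consists of multiples of
the image of $f$. Consequently
\[
\dim_k T/J \geq \sum_{j=1}^{d} \min \{ j, m_1 \}
\geq \sum_{j=1}^{d} \frac{j \, m_1}{d}
= \frac{m_1 (d+1)}{2} \geq \frac{m_1 m_2}{4}. \qedhere
\]
\end{proof}


\end{document}
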